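\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\reg}[1]{{#1}_{\sf reg}}
\newcommand{\cut}{{\sf c}}
\newcommand{\ch}{{\sf ch}}
\newcommand{\chern}{{\sf c_1}}
\newcommand{\chor}{{\sf c_{hor}}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
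\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Symplectic toric stratified spaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the symplectic toric stratified spaces with a given orbital moment map, allowing singular strata of any dimension and depth. This extends Wolbert's classification of the spaces with isolated singularities. Two new phenomena occur: Chern classes can be obstructed, and the moduli can be infinite dimensional. If the local Liouville forms are required to differ by differentials of continuous functions, the answer is topological: it is the second cohomology of the orbit space with coefficients in the integral affine functions on the strata. We also obtain a Delzant theorem for all rational polytopes.
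\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Delzant showed in 1988 that a compact connected symplectic toric manifold is determined by its moment polytope \cite{Delzant}. Lerman and Tolman carried this over to orbifolds \cite{LT}, and Karshon and Lerman removed the compactness hypothesis \cite{KL}. Without compactness, the polytope is replaced by the orbital moment map $\psi:W\to\fg^*$ on the orbit space $W$, and the manifolds with a given $\psi$ correspond to the classes in $H^2(W,\Z_G\times\R)$.

Singular spaces enter the subject through symplectic reduction, which in general produces a stratified space \cite{SL}. We know of two classifications of toric spaces of this kind. Burns, Guillemin, and Lerman \cite{BGL} treat compact spaces whose non-orbifold singularities are isolated and of Reeb type. They obtain the labeled rational polytopes that are simple away from their vertices. Wolbert \cite{Wolbert} treats all symplectic toric stratified spaces with isolated singularities. He identifies those over a fixed $\psi$ with a subgroup of $H^2(\reg W,\Z_G\times\R)$. This subgroup is the whole group when $\dim G\neq 3$, and is an extension of $H^2(\reg W,\Z_G)$ by $H^2(W,\R)$ when $\dim G=3$. Isolated singularities are very special, however: they are not even preserved by taking the product with a sphere. This paper removes that hypothesis.

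Fix a torus $G$. Roughly, a \emph{symplectic toric stratified space} $X$ is a symplectic toric manifold $\reg X$ together with singular orbits. Near a singular orbit with stabilizer $K$, it is the symplectic quotient of $T^*G\times C$ by $K$, where $C$ is a cone that may itself be singular (Definition \ref{d:stss}). Stabilizers and links may be disconnected, and no convexity is assumed. The orbital moment map of $X$ is a \emph{stratified unimodular local embedding} (Definition \ref{d:sule}). This datum includes the stabilizer $K_w$ of each singular orbit $w$; on $\reg W$ we put $K_w=1$.

The stratum through $w$ is mapped by $\psi$ into an affine subspace $E_w$ of the same dimension. We use two coefficient systems:
\[\Lambda_w=\text{the integral lattice of }G/K_w,\qquad \Aff_w=\{\text{affine functions on }E_w\text{ with slope in }\Lambda_w\}.\]
Their cohomology is defined in Appendix \ref{app}, where it is also expressed by simplicial cochains. We write $\cZ$ for the sheaf of closed 1-forms on the strata of $W$ whose components along any stratum are continuous near that stratum. Finally, a \emph{Liouville atlas} is a system of local models whose canonical primitives of $\omega$ differ locally by differentials of continuous functions (Definition \ref{d:atlas}).

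\begin{thm}\label{t:main}
Let $\psi:W\to\fg^*$ be a stratified unimodular local embedding.
\begin{enumerate}
\item The isomorphism classes of symplectic toric stratified spaces over $\psi$ are in natural bijection with an abelian group $\cC$ that fits into the lower row of the diagram below.
\item The isomorphism classes of such spaces equipped with a maximal Liouville atlas are in natural bijection with $H^2(W,\Aff)$. Forgetting the atlas gives a commutative diagram with exact rows:
\begin{equation}\label{e:diagram}
\minCDarrowwidth16pt
\begin{CD}
H^1(W,\Lambda) @>>> H^2(W,\R) @>>> H^2(W,\Aff) @>>> H^2(W,\Lambda) @>>> H^3(W,\R)\\
@| @VVV @VVV @| @VVV\\
H^1(W,\Lambda) @>>> H^1(W,\cZ) @>>> \cC @>{\ch}>> H^2(W,\Lambda) @>>> H^2(W,\cZ).
\end{CD}
\end{equation}
\item If every singular stratum of $W$ has finite fundamental group, then a space $X$ over $\psi$ is determined by $\ch(X)\in H^2(W,\Lambda)$ and the horizontal class of $\reg X$ in $H^2(\reg W,\R)$.
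\end{enumerate}
\end{thm}

For isolated singularities, our spaces and isomorphisms are those of \cite{Wolbert}, and we recover the group found there (Remark \ref{r:isolated}). The form of that answer does not survive in general. In Example \ref{ex:obstruction} the map $\ch$ is not surjective. In Example \ref{ex:wild}, $W$ is compact and $H^2(\reg W,\Z_G\times\R)=0$, but $\cC$ contains an infinite dimensional vector space. So a classification by topological invariants needs either extra structure, as in (2), or a hypothesis, as in (3).

Neither is needed for polytopes. Adapting the condition of \cite{BGL}, we say that $X$ is \emph{of Reeb type} if each singular orbit has a model whose cone has connected link and a moment map component that is positive away from the vertex.

\begin{thm}\label{t:delzant}
The assignment $X\mapsto(\mu(X),\mu(X\setminus\reg X))$ is a bijection from the isomorphism classes of compact connected symplectic toric stratified spaces of Reeb type to the pairs $(\Delta,\Sigma)$, where $\Delta\subset\fg^*$ is a rational convex polytope with non-empty interior and $\Sigma$ is a union of closed proper faces outside which $\Delta$ is unimodular.
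\end{thm}

\begin{cor}\label{c:quotient}
Let $H$ be a compact Lie group, let $M$ be a Hamiltonian $(H\times G)$-manifold, and suppose that $X=M/\!/_0H$ is compact and connected. Assume that $G$ acts freely on a dense subset of $X$ and that the non-empty fibers of $\mu:X\to\fg^*$ are orbits. Then $X$, with the free locus as its regular part, is a symplectic toric stratified space. It is determined up to isomorphism by the polytope $\mu(X)$.
\end{cor}

Our isomorphisms are homeomorphisms that are symplectic on each stratum. They do not record a ring of smooth functions across singular strata, so the orbifold labels of \cite{LT,BGL} are not part of our classification.

Several ideas come from earlier work. The passage from toric spaces to bundles is due to Karshon and Lerman \cite{KL} and was adapted to cones in \cite{Wolbert}. The sheaf of integral affine functions is used in \cite{LT}. The upper row of \eqref{e:diagram} is a stratified version of the sequence of Duistermaat \cite{Duistermaat} and Dazord and Delzant \cite{DD} for regular Lagrangian fibrations. Zung \cite{Zung} classifies singular fibrations on smooth manifolds relative to a reference system with the same singularities; other classifications in the smooth setting are in \cite{Mol,KK}. Stratified spaces attached to arbitrary polytopes were constructed by Battaglia \cite{Battaglia}.

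Section \ref{s:KL} recalls the smooth case. Part \ref{p:local} sets up the definitions and proves a local existence and uniqueness theorem by induction on the dimension of the stabilizer. Part \ref{p:global} proves the results above and gives the examples. The appendix contains the homological algebra.

\medskip
\noindent{\bf Notation and Conventions:} The torus $G$ has positive dimension, Lie algebra $\fg$, and integral lattice $\Z_G$. Characters take values in $\R/\Z$ and are identified with elements of $\Z_G^*\subset\fg^*$. Maps to tori are written additively. For a closed subgroup $K$, we write $\fk^o\subset\fg^*$ for the annihilator of its Lie algebra, and we identify $\fk^*$ with the orthogonal complement of $\fk^o$ for a fixed inner product. Moment maps satisfy $\iota_{v_M}\omega=-d\langle\mu,v\rangle$ for $v\in\fg$. The Maurer--Cartan form of $G$ is $\vartheta$. Functions and forms on an orbit space are identified with their pullbacks. For compact $L$, the cone $c(L)=(\R\times L)\cup\{*\}$ has its vertex at $-\infty$, and translation in $\R$ is called dilation.

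\medskip
\noindent{\bf Glossary of sheaves:} All of these are sheaves on $W$.
\begin{itemize}
\item $\cO$: continuous functions that are smooth on each stratum.
\item $\cO_\psi$: functions that are locally smooth functions of $\psi$.
\item $\Omega$: families of smooth 1-forms on the strata, with no continuity condition.
\item $\cM$, $\cE_P$, $\cS_P$: characters, eigenfunctions, and classes of potentials (Section \ref{s:bundles}).
\item $\cV$, $\cZ$, $\cN$, $\cY$: subsheaves of $\Omega$ (Section \ref{s:sheaves}).
\end{itemize}

\section{Symplectic toric manifolds}\label{s:KL}

Let $W$ be a manifold with corners. A \emph{unimodular local embedding} is a map $\psi:W\to\fg^*$ that is locally an open embedding into a cone $\{\eta\mid\langle\eta-\epsilon,v_i\rangle\geq0,\ 1\le i\le k\}$, where the $v_i$ form a basis of the integral lattice of a subtorus. A \emph{symplectic toric bundle} over $\psi$ is a principal $G$-bundle $P\to W$ with an invariant symplectic form whose moment map is $\psi$.

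\begin{thm}[Karshon--Lerman \cite{KL}]\label{t:KL}
The orbital moment map of a symplectic toric manifold is a unimodular local embedding. For any unimodular local embedding $\psi$, the following hold.
\begin{enumerate}
\item There is an equivalence $\cut$ from symplectic toric bundles over $\psi$ to symplectic toric manifolds over $\psi$, compatible with restriction. A natural quotient map $\kappa:P\to\cut(P)$ collapses, over each face, the subtorus annihilating that face. It is an isomorphism over the interior.
\item Locally, $P$ is a trivial bundle with the form $d\langle\psi,\vartheta\rangle$, and $\cut(P)$ is open in $\C^k\times T^*\T^{n-k}$, where $n=\dim G$. The invariant smooth functions on $\cut(P)$ are the smooth functions on $W$.
\item For a connection $A$ on $P$, the invariant symplectic forms with moment map $\psi$ are the forms $d\langle\psi,A\rangle+\beta$ with $\beta$ a closed 2-form on $W$. The Chern class $\chern$ and the \emph{horizontal class} $\chor=[\beta]$ identify the isomorphism classes with $H^2(W,\Z_G\times\R)$.
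\end{enumerate}
\end{thm}

\begin{lemma}\label{l:cut}
Suppose that $\xi+\fk^o$ lies in the affine span of the image of every face of $W$. Over the interior of $W$, consider an equivariant map to $G/K$, or an invariant primitive $\lambda$ of $\omega$ with $\lambda(v_P)=\langle\psi-\xi,v\rangle$. Either one extends smoothly to $P$ if and only if it extends smoothly to $\cut(P)$.
\end{lemma}

\begin{proof}
In the local form of Theorem \ref{t:KL}(2), the projection to $G/K$ and the form $\langle\psi-\xi,\vartheta\rangle$ are smooth on both spaces. Any other such map or form that is smooth on one space differs from these, near an orbit, by an invariant smooth function or by the differential of one. The two spaces have the same invariant smooth functions.
\end{proof}

\part{The local structure of symplectic toric stratified spaces}\label{p:local}

We first define our spaces and replace them by bundles. The main result of this part is that every such bundle locally carries a conical primitive, and that any two differ by a section of an acyclic sheaf $\cN$.

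\section{Stratified unimodular local embeddings}\label{s:spaces}

\begin{defn}
Let $K$ be a compact abelian Lie group. A {\sf partitioned Hamiltonian $K$-space} is a Hausdorff $K$-space $X$ with metrizable orbit space, a continuous invariant map $\mu:X\to\fk^*$, and an invariant open dense subset $\reg X$. Points outside $\reg X$ are {\sf singular}. The {\sf pieces} of $X$ are $\reg X$ and the sets of singular points with a given stabilizer. Each piece is required to be a symplectic manifold on which the action is Hamiltonian with moment map $\mu$. An {\sf isomorphism} is an equivariant homeomorphism that preserves $\mu$ and the regular part and is a symplectomorphism on each piece.

A {\sf symplectic $K$-cone} is such a space $(C,\nu)$ with $C=c(N_0)$ for a compact $K$-space $N_0$, called its {\sf link}. We require that the vertex be a singular piece by itself, that the dilations act smoothly on each piece, and that dilation by $t$ multiply both $\omega$ and $\nu$ by $e^t$.
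\end{defn}

Let $\lambda_C$ be the contraction of $\omega$ with the generator of the dilations. For $K\le G$ and $\xi\in\fg^*$, the symplectic quotient of $T^*G\times C$ by $K$ is the partitioned $G$-space
\begin{equation}\label{e:model}
G\times_K(\fk^o\times C),\qquad \mu[g,b,c]=\xi+b+\nu(c),\qquad \omega=d\lambda,\quad\lambda=\langle b+\nu(c),\vartheta\rangle+\lambda_C.
\end{equation}
We call $\lambda$ its \emph{Liouville form} and $\theta[g,b,c]=gK$ its \emph{angle map}.

\begin{defn}\label{d:stss}
A {\sf symplectic toric stratified space} is a partitioned Hamiltonian $G$-space $X$ such that $\reg X$ is a symplectic toric manifold and every singular orbit has a {\sf chart}. A chart is an isomorphism from an invariant neighborhood of the orbit to a neighborhood of $\{b=0,\,c=*\}$ in a model \eqref{e:model}, taking the orbit to that set.
\end{defn}

If the singular orbits are isolated points, then $K=G$ in every chart and this is the definition of \cite{Wolbert}.

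\begin{defn}\label{d:sule}
A {\sf stratified unimodular local embedding} consists of a metrizable space $W$, a continuous map $\psi:W\to\fg^*$, an open dense manifold with corners $\reg W\subset W$ on which $\psi$ is a unimodular local embedding, and closed subgroups $K_w\le G$ that are trivial for $w\in\reg W$. Each {\sf singular} point $w\notin\reg W$, with $K=K_w$, must have a neighborhood identified with a neighborhood of $w=(0,*)$ in $\fk^o\times c(L)$, with $L$ compact, such that:
\begin{itemize}
\item $\psi(b,y)=\psi(w)+b+\nu(y)$, where $\nu:c(L)\to\fk^*$ satisfies $\nu(t\cdot y)=e^t\nu(y)$;
\item the group $K_{(b,y)}$, and whether $(b,y)$ is singular, depend only on the dilation orbit of $y$;
\item for $y\neq *$, the group $K_{(b,y)}$ is a subgroup of $K$ of smaller dimension.
\end{itemize}
The {\sf strata} are the components of $\reg W$ and of the sets of singular points with a given group. We put $E_w=\psi(w)+\fk_w^o$.
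\end{defn}

The map $\psi$ is a local homeomorphism from the singular stratum through $w$ to $E_w$. This makes each stratum smooth and identifies its tangent spaces with $\fk_w^o$.

\begin{prop}
The orbital moment map of a symplectic toric stratified space, with $K_w$ the stabilizer of each singular orbit $w$, is a stratified unimodular local embedding.
\end{prop}

\begin{proof}
The orbit space of \eqref{e:model} is $\fk^o\times c(N_0/K)$, so only the condition on dimensions needs proof. The regular part of $C$ is non-empty, has dimension $2\dim K$, and carries a free $\R$ action. Hence $\dim K>0$. A singular piece with stabilizer $K'$ has dimension $2\dim(G/K')$, by the charts at its points. If $c\neq *$ is singular, then the piece through $[g,b,c]$ has dimension greater than $2\dim(G/K)$, since it contains the directions of $G/K$, of $\fk^o$, and of the dilation. So $\dim K_c<\dim K$.
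\end{proof}

A \emph{space over $\psi$} comes with an identification of its orbit space with $W$ that respects all of these data. Isomorphisms over $\psi$ cover the identity of $W$.

\begin{notation}\label{n:standard}
Let $w$ be singular, with stratum $S$, and put $K=K_w$ and $\xi=\psi(w)$. Each dilation orbit near $w$ lies in one stratum, and $\psi$ is locally injective on strata. Hence $r=|\nu|$ vanishes only at the vertex. The sets $U=\{|b|<\epsilon,\ r<\epsilon\}$ are the \emph{standard neighborhoods} of $w$. Put $B=\{|b|<\epsilon\}$ and $U^*=U\setminus S$. Take $L=\{b=0,\ r=r_0\}$ with $0<r_0<\epsilon$, and put $t=\log(r/r_0)$. Then
\[U^*=B\times I\times L,\qquad I=(-\infty,\log(\epsilon/r_0)),\]
smoothly on strata. We write $q(b,y)=(0,y)$. The local translations and dilations preserve strata and lift affine maps of $\fg^*$, so they are determined by $\psi$. Their orbits show that $E_w\subset E_x$ for all $x\in U$, and that $E_w$ lies in the affine span of each face of $\reg W\cap U$.

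For any $w\in W$ and $\xi\in E_w$, the function $R_\xi=\psi-\xi$ is therefore a vector field on the strata near $w$. We denote its flow by $\phi_t$.
\end{notation}

The closed sets $\{|\psi-\psi(w)|\le\delta\}$ in a standard neighborhood are compact for small $\delta$. It follows that $\cO_\psi$ has partitions of unity, so every sheaf of $\cO_\psi$-modules is acyclic on every open subset of $W$. Following dilation orbits shows that the kernel of $d:\cO\to\Omega$ is the constant sheaf $\R$.

\begin{defn}\label{d:atlas}
A {\sf Liouville atlas} on a space over $\psi$ is a family of charts, including one for each singular orbit, with the following property. If $\lambda$ and $\lambda'$ are the Liouville forms of two of them, centered at $\xi$ and $\xi'$, then near each singular point $w$ of the overlap
\begin{equation}\label{e:equiv}
\lambda'-\lambda=\langle\xi-\xi',d\theta\rangle+dg,\qquad g\in\cO,
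\end{equation}
where $\theta$ is the angle map of a chart at $w$.
\end{defn}

The choice of $\theta$ does not matter, since two choices differ by a continuous, stratumwise smooth function on $W$. Isomorphisms of spaces with maximal Liouville atlases are required to preserve the atlases.

\section{Conical symplectic toric bundles}\label{s:bundles}

\begin{defn}
A {\sf stratified bundle} over $W$ is a Hausdorff $G$-space $P$ with orbit map $\pi:P\to W$, given the structure of a smooth principal $G/K_w$-bundle over the stratum through each $w$. Each $w$ must have a neighborhood $U$ with an {\sf angle map}: a continuous, stratumwise smooth, equivariant map $\theta:P|_U\to G/K_w$. Isomorphisms are equivariant homeomorphisms over $W$ that are smooth on strata.
\end{defn}

Since $\pi$ is proper and $\theta$ is injective on $\pi^{-1}(w)$, a net $p_i$ and a point $p\in\pi^{-1}(w)$ satisfy
\begin{equation}\label{e:conv}
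p_i\to p\quad\Longleftrightarrow\quad\pi(p_i)\to w\ \text{ and }\ \theta(p_i)\to\theta(p).
\end{equation}
The same holds at the singular points of a symplectic toric stratified space.

Let $\cM$ be the subsheaf of the constant sheaf $\Z_G^*$ whose stalk $\cM_w$ consists of the characters vanishing on $K_w$. By definition, $H^k(W,\Lambda)=\Ext^k(\cM,\Z)$. Let $\cE_P$ be the sheaf of continuous, stratumwise smooth functions $u:P|_U\to\R/\Z$ that locally satisfy $u(g\cdot p)=u(p)+\chi(g)$ for a character $\chi$. Angle maps show that
\begin{equation}\label{e:eigen}
0\to\cO/\Z\to\cE_P\to\cM\to0
\end{equation}
is exact.

\begin{prop}\label{p:top}
The assignment $P\mapsto\cE_P$ is an equivalence between the groupoids of stratified bundles and of extensions of $\cM$ by $\cO/\Z$. Hence stratified bundles are classified by a class $\ch(P)\in H^2(W,\Lambda)$.
\end{prop}

\begin{proof}
Given an extension $\cE$, let $P_w$ be the set of homomorphisms $\cE_w\to\R/\Z$ that extend evaluation at $w$ on $(\cO/\Z)_w$. This is a torsor under $\mathrm{Hom}(\cM_w,\R/\Z)=G/K_w$. Give $P=\coprod P_w$ the coarsest topology for which $\pi$ and all local sections of $\cE$ are continuous. Lifts of a basis of $\cM_w$ define an angle map, and \eqref{e:conv} holds. Thus $P$ is Hausdorff and $\pi$ is proper, so $\pi$ is the orbit map. The angle maps give smooth local trivializations over the strata. This construction is inverse to $P\mapsto\cE_P$. Finally, $\Ext^1(\cM,\cO/\Z)=\Ext^2(\cM,\Z)$ by Lemma \ref{l:ext}.
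\end{proof}

\begin{lemma}\label{l:product}
Let $\theta$ be an angle map over a standard neighborhood $U$ of $w$, and let $N=P|_L$. There is an isomorphism $P|_{U^*}\cong B\times I\times N$ of stratified bundles under which $\theta$ becomes $\theta|_N$.
\end{lemma}

\begin{proof}
The map $\theta$ splits \eqref{e:eigen} over the constant subsheaf $\cM_w$. Hence $(P,\theta)|_{U^*}$ is determined by a class in $\Ext^1(\cM/\cM_w,\cO/\Z)$, which equals $\Ext^2(\cM/\cM_w,\Z)$ by Lemma \ref{l:ext}. The sheaf $\cM/\cM_w$ is pulled back by the projection $p:U^*\to L$, and $Rp_*\Z=\Z$ because $B\times I$ is convex. So restriction to $L$ is an isomorphism on this $\Ext^2$. The pairs $(P,\theta)$ and $(B\times I\times N,\theta|_N)$ have the same restriction to $L$.
\end{proof}

\begin{defn}
Suppose $\xi\in E_x$ for all $x$ in an open set $U$. A {\sf $\xi$-potential} over $U$ is an invariant 1-form $\lambda$ on each stratum of $P|_U$ with $\lambda(v_P)=\langle\psi-\xi,v\rangle$. Two potentials are {\sf equivalent} near $w$ if they satisfy \eqref{e:equiv}. The sheaf of equivalence classes is denoted $\cS_P$.

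A {\sf model potential} at a singular point $w$ is a $\psi(w)$-potential over a standard neighborhood that has the form
\begin{equation}\label{e:modelpot}
\lambda=\langle b,d\theta\rangle+e^t\alpha\ \text{ over }U^*,\qquad\lambda=\langle b,d\theta\rangle\ \text{ over }S.
\end{equation}
Here $\theta$ is an angle map, $P|_{U^*}\cong B\times I\times N$ is a decomposition in which $\theta$ is a function on $N$, and $\alpha$ is a form on the strata of $N$. A potential is {\sf conical at $w$} if it is equivalent near $w$ to a model potential at $w$, or if $w$ is regular. It is {\sf conical} if this holds at each point of its domain. The conical classes form a subsheaf $\cS^c_P\subset\cS_P$.

A {\sf conical symplectic toric bundle} is a stratified bundle with a symplectic form $\omega$ on each stratum, such that $P|_{\reg W}$ is a symplectic toric bundle and, near each singular point, $\omega=d\lambda$ for a model potential at that point.
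\end{defn}

Connections $A$ on the strata give potentials $\langle\psi-\xi,A\rangle$, so $\cS_P$ is a torsor under $\Omega/d\cO$. By Theorem \ref{t:KL}(3), applied to each $G/K_x$, the differential of a potential is symplectic on the strata.

\begin{rem}\label{r:shift}
Let $\lambda$ be a model potential at $x$ and let $\xi\in E_x$. The equivalent $\xi$-potential $\lambda+\langle\psi(x)-\xi,d\theta\rangle$ is given by \eqref{e:modelpot} with $b$ replaced by the $\fk_x^o$-component $b'$ of $\psi-\xi$. Its Liouville vector field is $b'\partial_{b'}+\partial_t$. This field projects to $R_\xi$, and its local flow is continuous by \eqref{e:conv}. The same formula shows that $\lambda$ is conical at all nearby points of the stratum of $x$.
\end{rem}

\begin{prop}\label{p:uncut}
The groupoid of symplectic toric stratified spaces over $\psi$ is equivalent to the groupoid of conical symplectic toric bundles. Maximal Liouville atlases correspond to global sections $\Theta$ of $\cS^c_P$ with $d\Theta=\omega$.
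\end{prop}

\begin{proof}
In a model \eqref{e:model}, the translations of $b$ and the dilations give a product decomposition over $U^*$ in which the Liouville form is \eqref{e:modelpot}. Conversely, suppose that a partitioned space has an angle map, a decomposition, and a primitive of this form. Then $N=G\times_KN_0$ with $N_0=N\cap\theta^{-1}(0)$. The set $\{b=0,\ \theta=0\}$ is a symplectic submanifold of each piece, so $c(N_0)$ is a symplectic $K$-cone. The resulting bijection with \eqref{e:model} is a homeomorphism by \eqref{e:conv}. So charts are described exactly as model potentials are, with a toric manifold in place of a bundle over $\reg W$.

Given $X$, choose a bundle $\reg P$ with $\cut(\reg P)\cong\reg X$. Let $P$ be the union of $\reg P$ and the singular points of $X$, and extend $\kappa$ by the identity. Take as neighborhoods of singular points the preimages under $\kappa$ of their neighborhoods in $X$. Conversely, given $P$, replace $\reg P$ by $\cut(\reg P)$ and use the quotient topology. By Lemma \ref{l:cut} and Notation \ref{n:standard}, angle maps at singular points pass in both directions. By \eqref{e:conv} and Theorem \ref{t:KL}(1), the two constructions are inverse and match isomorphisms.

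It remains to match charts with model potentials. By Lemma \ref{l:cut}, the pair $(\theta,\lambda)$ passes from either space to the other. The product decomposition is generated by the invariant vector fields $\omega$-dual to $\lambda$ and to $\langle\eta,d\theta\rangle$, $\eta\in\fk^o$. These are smooth on both regular parts and project to $R_\xi$ and $\eta$. As the fibers are compact, their flows exist as long as the flows on $W$ do, and by density they commute with $\kappa$. So the decomposition passes as well; it is continuous at singular points by \eqref{e:conv}. Formula \eqref{e:modelpot} persists by density.

Finally, near a regular point all potentials with differential $\omega$ are equivalent. So a Liouville atlas defines a section $\Theta$, and $\Theta$ determines the maximal atlas of all charts that represent it.
\end{proof}

\section{Sheaves of stratified 1-forms}\label{s:sheaves}

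Let $\cV\subset\Omega$ consist of those $\sigma$ such that $\sigma(\eta)$ is continuous near $w$ whenever $\eta\in\fk_w^o$. Its closed elements form $\cZ$. Regarding $\sigma(w)$ as an element of $\fg/\fk_w$, we obtain an automorphism $e^\sigma(p)=\exp(\sigma(\pi(p)))\cdot p$ of any stratified bundle; it is continuous by \eqref{e:conv}. For a $\xi$-potential $\lambda$, the Leibniz rule gives
\begin{equation}\label{e:gauge}
(e^\sigma)^*\lambda=\lambda+T_\xi\sigma,\qquad T_\xi\sigma:=d(\sigma(R_\xi))-\sigma.
\end{equation}

Let $\cJ$ be the sheaf of pairs $(f,\sigma)$, where $f$ is a stratumwise smooth function, $\sigma\in\cV$, and $f-\sigma(R_\xi)$ is continuous near $w$ for one (hence every) $\xi\in E_w$. Put
\[D(f,\sigma)=df-\sigma,\qquad\cN=D(\cJ)\subset\Omega,\qquad\cY=\{\gamma\in\cN\mid d\gamma=0\}.\]
Thus $\cN$ consists of the forms that are locally $T_\xi\sigma+dg$ with $\sigma\in\cV$ and $g\in\cO$. By \eqref{e:gauge}, \emph{adding a section of $\cN$ to a potential preserves conicality}. Over $\reg W$ we have $\cN=\Omega$. Also
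\begin{equation}\label{e:rhodg}
\rho\,dg=D(\rho g,\,g\,d\rho)\in\cN\qquad\text{for }\rho\in\cO_\psi,\ g\in\cO.
\end{equation}

\begin{prop}\label{p:acyclic}
The sheaves $\ker D$ and $\cN$ are acyclic on every open set $U$, and $\cN(U)=D(\cJ(U))$. Moreover, $H^k(W,\cY)\cong H^k(W,\cZ)$ for $k\geq1$.
\end{prop}

\begin{proof}
A section of $\ker D$ is a stratumwise smooth $f$ such that $df\in\cV$ and $g=R_\xi f-f$ is continuous. We show by induction on $\dim K_w$ that $f$ is continuous at $w$. This is clear at regular points. At a singular point $w$, take $\xi=\psi(w)$. If $y$ has $b=0$ and $0<r<r_0$, put $s=\log(r_0/r)$. Then
\[f(y)=e^{-s}f(\phi_sy)-\int_0^se^{-t}g(\phi_ty)\,dt.\]
By induction $f$ is bounded on the compact set $L$. So $f(y)\to-g(w)=f(w)$ as $r\to0$. Since the derivatives of $f$ along $\fk^o$ are continuous, $f$ is continuous at $w$.

It follows that $\ker D$ is closed under multiplication of $f$ by $\cO_\psi$, and so is acyclic. The $\cO$-module $\cJ$ is acyclic too, and this gives the claims about $\cN$. Finally, $\cJ_0=\{(f,\sigma)\in\cJ\mid d\sigma=0\}$ is an extension of $\cY$ by $\ker D$, and also an extension of $\cZ$ by $\cO$.
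\end{proof}

The next lemma says that a form which is pulled back from the transverse cone needs no control at the vertex.

\begin{lemma}\label{l:extend}
Let $U$ be a standard neighborhood of $w$ and let $\gamma\in\Omega(U)$ satisfy $\gamma=q^*\gamma$. If $\gamma|_{U^*}\in\cN(U^*)$, then the germ of $\gamma$ at $w$ lies in $\cN_w$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:acyclic}, $\gamma=T_\xi\sigma+dg$ on $U^*$, with $\sigma\in\cV(U^*)$ and $g\in\cO(U^*)$. The differential of $q$ is the orthogonal projection with kernel $\fk^o$. It preserves each $\fk_x^o\supset\fk^o$, and it relates $R_\xi$ to itself. So $q^*$ preserves $\cV(U^*)$ and commutes with $T_\xi$, and we may assume that $\sigma=q^*\sigma$ and $g=q^*g$. Then $\sigma$ annihilates $\fk^o$, so its extension by zero lies in $\cV(U)$. It remains to treat $dg$, extended by zero.

Using a partition of unity, choose $g_1=q^*g_1\in\cO_\psi(U^*)$ with $|g-g_1|\le r$. Then $g-g_1$ extends by zero to an element of $\cO(U)$. Multiply $g_1$ by a function of $r$ that equals $1$ near $0$ and vanishes for $r\geq\epsilon/2$, and put
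\[k=-\int_0^\infty e^{-t}\,g_1\circ\phi_t\,dt.\]
Locally on $U^*$ the range of integration is bounded, so $dk\in\cV(U^*)$. Since $k=q^*k$, the form $dk$ extends by zero to $\cV(U)$. Finally $R_\xi k-k=g_1$, so $T_\xi(dk)=dg_1$.
\end{proof}

For a closed section $\zeta$ of $\cV$ over $U$ or over $U^*$, the homotopy formula on $B$ gives
\begin{equation}\label{e:homotopy}
\zeta=q^*\zeta+dk,\qquad k(b,y)=\int_0^1\zeta_{(sb,y)}(b)\,ds,\qquad k\in\cO.
\end{equation}

\begin{lemma}\label{l:closed}
We have $\cZ\subset\cN$.
\end{lemma}

\begin{proof}
Argue by induction on $\dim K_w$; there is nothing to prove at regular points. For $\zeta\in\cZ(U)$, the form $q^*\zeta$ lies in $\cN$ over $U^*$ by induction. It lies in $\cN_w$ by Lemma \ref{l:extend}. Now use \eqref{e:homotopy}.
\end{proof}

\section{Local existence and uniqueness of conical potentials}

\begin{prop}\label{p:local}
Let $P$ be a stratified bundle, $w\in W$, and $\xi\in E_w$.
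\begin{enumerate}
\item There is a conical $\xi$-potential near $w$.
\item The difference of two conical $\xi$-potentials near $w$ has its germ in $\cN_w$.
\end{enumerate}
Hence $\cS^c_P$ is a torsor under $\cN/d\cO$.
\end{prop}

\begin{proof}
We prove both parts together by induction on $\dim K_w$. They are clear at regular points. Let $w$ be singular. After adding a form $\langle\eta,d\theta\rangle$, we may take $\xi=\psi(w)$. Both statements hold at every point of $U^*$.

(1) Let $\lambda_0$ be any $\xi$-potential over $U^*$. The local forms $\gamma$ for which $\lambda_0+\gamma$ is conical make up an $\cN$-torsor on $U^*$. By Proposition \ref{p:acyclic} it has a global section, so there is a conical $\xi$-potential $\lambda_1$ over $U^*$. Let $\alpha=\lambda_1|_N$, and define $\lambda=\langle b,d\theta\rangle+e^t\alpha$ on $P'=B\times I\times N$. By Lemma \ref{l:product}, $\lambda$ gives a model potential on $P$. It is conical along $S$ by Remark \ref{r:shift}. We must show that it is conical at each singular point $x\in U^*$.

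The translations and dilations of $P'$ carry $\lambda$ to potentials equivalent to positive multiples of $\lambda$, and they carry model potentials to multiples of model potentials. So we may assume $x\in L$. Near $x$ we have $\lambda_1=\lambda_x+dg$, where $g\in\cO$ and $\lambda_x$ is a $\xi$-potential as in Remark \ref{r:shift}, with angle map $\theta_x$. Since $E_w\subset E_x$, the product decomposition at $x$ provides lifts of the translations by $\fk^o$ and of the dilations about $\xi$. Moving $N$ by these lifts defines an isomorphism $\Phi:P'\to P$ near $x$ with
\[\Phi^*\lambda_x=\langle b,d(\theta_x|_N)\rangle+e^t\lambda_x|_N.\]
Therefore
\[\lambda-\Phi^*\lambda_x=\langle b,dh\rangle+e^t\,d(g|_L),\]
where $h=(\theta-\theta_x)|_L$, taken modulo $K$. This lies in $\cN$ by \eqref{e:rhodg}. As $\Phi^*\lambda_x$ is conical at $x$, so is $\lambda$.

(2) We may assume that the two potentials $\lambda,\lambda'$ are model potentials at $w$ over the same $U$, with angle maps $\theta,\theta'$. Their product decompositions give two lifts of the translations by $\fk^o$. Let $\Phi$ be the automorphism of $P|_U$ that is the identity over $\{b=0\}$ and intertwines these lifts. It is continuous by \eqref{e:conv}. By Proposition \ref{p:top}, it corresponds to a homomorphism $\cM\to\cO/\Z$ that vanishes on $\{b=0\}$. Since $B$ is a ball, this lifts uniquely to a homomorphism $\cM\to\cO$ vanishing there. In other words, $\Phi=e^\sigma$ with $\sigma\in\cV(U)$, and so $\Phi^*\lambda'-\lambda'\in\cN(U)$. By \eqref{e:modelpot},
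\[\Phi^*\lambda'-\lambda=\langle b,dh\rangle+q^*(\lambda'-\lambda),\qquad h=(\theta'-\theta)\circ q.\]
The first term on the right lies in $\cN(U)$ by \eqref{e:rhodg}. The left side lies in $\cN(U^*)$ by induction. Lemma \ref{l:extend} now shows that $q^*(\lambda'-\lambda)\in\cN_w$. Hence $\lambda'-\lambda\in\cN_w$.
\end{proof}

Definition \ref{d:stss} imposes no compatibility between different charts. The next result shows that each chart is nevertheless compatible with suitable charts at all nearby points.

\begin{prop}\label{p:auto}
Let $(P,\omega)$ be a conical symplectic toric bundle and let $\lambda$ be a model potential at $w$ with $d\lambda=\omega$. Then $\lambda$ is conical. Consequently, the forms $\omega$ making a given $P$ a conical symplectic toric bundle correspond to the global sections of $\cS^c_P/\cY$.
\end{prop}

\begin{proof}
Let $\xi=\psi(w)$ and let $x\in U^*$ be singular. Choose a model potential for $\omega$ at $x$, and let $\lambda_x$ be the equivalent $\xi$-potential of Remark \ref{r:shift}. Then $\zeta=\lambda-\lambda_x$ is a closed section of $\Omega$. It suffices to show that $\zeta\in\cN_x$.

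The Liouville fields of $\lambda$ and $\lambda_x$ both project to $R_\xi$, and they differ by the vertical field with value $-\zeta$. So their time $t$ flows differ by $e^{-\tau_t}$, where
\[\tau_t=\int_0^te^{-s}\phi_s^*\zeta\,ds.\]
For small $\delta>0$, both flows are jointly continuous near $x$ for $0\le t\le\delta$. Thus $\tau_t(\chi)$ is jointly continuous modulo $\Z$ for each local section $\chi$ of $\cM$. It is continuous in $t$ and vanishes at $t=0$, so it is jointly continuous as a real function. Hence $\tau_\delta$ and $\bar\tau=\int_0^\delta\tau_t\,dt$ lie in $\cZ$.

On closed forms, $T_\xi$ is the Lie derivative along $R_\xi$ minus the identity. So $T_\xi\tau_t=e^{-t}\phi_t^*\zeta-\zeta$, and integrating in $t$ gives
\[\delta\zeta=\tau_\delta-T_\xi\bar\tau.\]
This lies in $\cN$ by Lemma \ref{l:closed}, which proves the first claim. Thus $\omega$ is locally the differential of a conical class. By Proposition \ref{p:local}, two conical classes have the same differential exactly when they differ by $\cY$.
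\end{proof}

\part{Classifying symplectic toric stratified spaces}\label{p:global}

Because $\cN$ is acyclic, the conical condition can be removed from the global problem. What is left is a problem about extensions of sheaves. We solve it in Section \ref{s:classes} and specialize to polytopes in Section \ref{s:compact}.

\section{Characteristic classes}\label{s:classes}

Let $\cH$ be the subsheaf of the constant sheaf $\R\times\fg^*$ whose stalk at $w$ is the span of $\{1\}\times E_w$. We use the category of pairs from Appendix \ref{app}, and in particular the pair $\bM=(\cM\to\cH)$ given by $\chi\mapsto(0,\chi)$. For $\cK=d\cO$ or $\cK=\cY$, put $\bT_\cK=(\cO/\Z\xrightarrow{d}\cK)$.

\begin{prop}\label{p:ext}
The isomorphism classes of pairs $(P,\Theta)$, with $P$ a stratified bundle and $\Theta$ a global section of $\cS^c_P/\cK$, are in natural bijection with $\Ext^1(\bM,\bT_\cK)$.
\end{prop}

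\begin{proof}
Let $\mathcal P$ be the set of pairs $(P,\Theta)$ with $\Theta$ any global section of $\cS_P/\cK$, taken up to isomorphism and up to adding global sections of $\Omega$ to $\Theta$. We compare both sides with $\mathcal P$.

Given any $\Theta$, the local forms $\gamma$ with $\Theta+\gamma$ conical make up an $\cN$-torsor, by Proposition \ref{p:local}. It has a global section by Proposition \ref{p:acyclic}. If $\Theta$ and $\Theta+\gamma$ are both conical, then $\gamma\in\cN(W)$. So $\gamma=D(f,\sigma)$ globally, and $(e^\sigma)^*\Theta=\Theta+\gamma$ by \eqref{e:gauge}. Hence the isomorphism classes of conical pairs are in bijection with $\mathcal P$.

Say that an invariant 1-form $\lambda$ on the strata of $P$ has \emph{weight} $(a,\xi)$ if $\lambda(v_P)=\langle\xi-a\psi,v\rangle$. Given $(P,\Theta)$, let $\cL_\Theta$ be the real span of the local potentials representing $\Theta$. If $\lambda$ is one such potential near $w$, the stalk is
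\[\R\lambda\oplus\langle\fk_w^o,d\theta\rangle\oplus\cK_w.\]
So the weight maps $\cL_\Theta$ onto $\cH$ with kernel $\cK$. Together with \eqref{e:eigen}, this makes $(\cE_P\xrightarrow{d}\cL_\Theta)$ an extension of $\bM$ by $\bT_\cK$.

Conversely, let $(\cE\xrightarrow{\partial}\cL)$ be such an extension. By Proposition \ref{p:top}, $\cE=\cE_P$ for an essentially unique $P$. Let $\cL^0\subset\cL$ be the preimage of $\{a=0\}$. If the $u_i\in\cE_w$ lift a basis of $\cM_w$, then $\cL^0_w=\cK_w\oplus\bigoplus_i\R\,\partial u_i$. So there is a unique linear map from $\cL^0$ to invariant 1-forms that is the inclusion on $\cK$ and sends $\partial u$ to $du$. Since $\cL/\cL^0=\R$ and potentials exist locally, the weight-preserving linear extensions of this map to $\cL$ form an $\Omega$-torsor. This torsor has a global section, unique up to $\Omega(W)$. Each section identifies $\cL$ with $\cL_\Theta$ for a unique $\Theta$, and changing the section adds an arbitrary element of $\Omega(W)$ to $\Theta$. Thus $\mathcal P=\Ext^1(\bM,\bT_\cK)$.
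\end{proof}

Since $\cV$ is acyclic, $H^1(W,\cZ)$ is the space of 2-forms on the strata that are locally of the form $d\sigma$ with $\sigma\in\cV$, modulo those that are globally of this form.

\begin{prop}\label{p:finite}
If every singular stratum has finite fundamental group, then restriction $H^1(W,\cZ)\to H^2(\reg W,\R)$ is injective.
\end{prop}

\begin{proof}
Let $\beta$ be a global section of $d\cV$ that is exact on $\reg W$. Put $W_m=\{w\mid\dim K_w\le m\}$, so that $W_0=\reg W$. Assume that $\beta=d\sigma$ on $W_{m-1}$, with $\sigma\in\cV(W_{m-1})$. We find a primitive in $\cV(W_m)$.

Let $j:W_{m-1}\to W_m$ be the inclusion. Sections of $\cV$ on $W_m$ are determined by their restrictions to $W_{m-1}$. If such a restriction is closed, then so is the section: in a standard neighborhood, its restriction to $S$ is a locally uniform limit of closed forms on the balls $B\times\{y\}$. Define the $\cO_\psi$-module $\cF=\{k\in\cO\mid dk\in\cV\}$, and put
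\[\cG=\{k\in j_*\cF\mid dk\text{ extends to a section of }\cV\}.\]

Near $w\in W_m\setminus W_{m-1}$, write $\beta=d\sigma_w$ with $\sigma_w\in\cV(U)$. By \eqref{e:homotopy}, $\sigma-\sigma_w=q^*(\sigma-\sigma_w)+dk$ with $k\in\cF(U^*)$. The first term on the right extends by zero to $\cV(U)$. So $\sigma-dk$ extends to $\cV(U)$, and its differential is $\beta$. The local sections $k$ of $j_*\cF$ for which $\sigma-dk$ extends thus form a $\cG$-torsor. It is enough to prove that $H^1(W_m,\cG)=0$.

If $k\in\cG(U)$, then $k-q^*k$ extends to $\cF(U)$, by \eqref{e:homotopy} applied to the extension of $dk$. Conversely, any $k=q^*k$ in $\cF(U^*)$ lies in $\cG(U)$. Its germ at a point of $S$ lies in $\cF$ exactly when $k$ has a limit as $r\to0$, and this condition does not depend on the point. So $\cG/\cF$ is supported on $W_m\setminus W_{m-1}$, where it is a locally constant sheaf of real vector spaces. Its first cohomology vanishes because the fundamental groups are finite. As $\cF$ is acyclic, $H^1(W_m,\cG)=0$.
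\end{proof}

We can now prove the main classification.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:uncut}, \ref{p:auto} and \ref{p:ext}, the spaces over $\psi$ are classified by
\[\cC:=\Ext^1(\bM,\bT_\cY),\]
and those with a maximal Liouville atlas by $\Ext^1(\bM,\bT_{d\cO})$. The latter group is $H^2(W,\Aff)$ by \eqref{e:shift}. All of these bijections commute with restriction to open subsets of $W$. Forgetting the atlas is induced by the inclusion $d\cO\subset\cY$.

The sequence \eqref{e:les} for $\bT_\cK$ reads
\[\mathrm{Hom}(\cM,\cO/\Z)\to H^1(W,\cK)\to\Ext^1(\bM,\bT_\cK)\to H^2(W,\Lambda)\to H^2(W,\cK),\]
and it is natural in $\cK$. For $k\geq1$ we have $H^k(W,d\cO)=H^{k+1}(W,\R)$, and $H^k(W,\cY)=H^k(W,\cZ)$ by Proposition \ref{p:acyclic}. For $\cK=d\cO$, naturality of connecting maps shows that the first arrow factors through the surjection $\mathrm{Hom}(\cM,\cO/\Z)\to H^1(W,\Lambda)$. The same then holds for $\cK=\cY$. This gives \eqref{e:diagram} and proves (1) and (2).

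For (3), two spaces with the same class $\ch$ correspond to forms $\omega,\omega'$ on the same stratified bundle, by Proposition \ref{p:top}. By Propositions \ref{p:local} and \ref{p:auto}, $\omega-\omega'$ is a section of $d\cN=d\cV$. It is exact on $\reg W$ if the horizontal classes agree. Then $\omega-\omega'=d\sigma$ with $\sigma\in\cV(W)$, by Proposition \ref{p:finite}, and $(e^\sigma)^*\omega=\omega'$ by \eqref{e:gauge}.
\end{proof}

\begin{rem}\label{r:isolated}
Represent $\chern$ by the curvature $dA$. By Theorem \ref{t:KL}(3), a symplectic toric bundle over an open subset of $\reg W$ has a $\xi$-potential with differential $\omega$ if and only if
\begin{equation}\label{e:boundary}
\chor+\langle\xi,\chern\rangle=0.
\end{equation}
Suppose that the singularities are isolated. Then stratified bundles are just principal bundles over $\reg W$ with points added, and $q$ is the identity. By Lemma \ref{l:extend} and Proposition \ref{p:local}, every potential is conical. So $\cC$ is the subgroup of $H^2(\reg W,\Z_G\times\R)$ on which \eqref{e:boundary} holds, with $\xi=\psi(w)$, in a deleted neighborhood of each singular point $w$. This is Wolbert's group.
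\end{rem}

The two features of the isolated case mentioned in the introduction fail in the following examples.

\begin{ex}\label{ex:obstruction}
Let $G=S^1\times\T^3$, and choose $p_1\neq p_2$ in $\R^3$. Let $W\subset\R\times\R^3$ be the complement of the closed segment from $(-1,p_1)$ to $(1,p_2)$. Declare the rays $(-\infty,-1)\times\{p_1\}$ and $(1,\infty)\times\{p_2\}$ to be singular, with group $\T^3$. Then $\reg W\simeq S^2$, and a small sphere linking either ray generates its second homology.

For $c\in\Z^3$, take the product of $S^1$ with the $\T^3$-bundle of class $c$ over $\reg W$. Adding an $S^1$ over each point of the rays gives a stratified bundle, whose angle map there is the projection to $S^1$. If it carries a conical symplectic form, then \eqref{e:boundary} near each ray gives $\chor=-\langle p_1,c\rangle=-\langle p_2,c\rangle$. Hence $\ch$ misses these classes whenever $\langle p_1-p_2,c\rangle\neq0$, and both of the last horizontal arrows of \eqref{e:diagram} are non-zero.
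\end{ex}

\begin{ex}\label{ex:wild}
Let $G=\T^4$ and $W=F\times\Delta$. Here $F=[-2,2]^2\setminus(-1,1)^2$, and $\Delta$ is the triangle with vertices $(0,0)$, $(2,0)$ and $y_0=(0,1)$. Remove the four inner corners from $F$ and the vertex $y_0$ from $\Delta$, and let $\reg W$ be the product of the resulting sets. At a singular point, let $K_w$ be the subtorus annihilating the face through $w$. Both $W$ and $\reg W$ are homotopy equivalent to a circle. In particular $H^2(W,\R)=0$, so \eqref{e:diagram} shows that $H^1(W,\cZ)$ injects into $\cC$.

Let $\varphi$ be the polar angle on $F$, and let $g$ be a smooth function of the distance $|y-y_0|>0$ on $\Delta$. Extend $\beta_g=d\varphi\wedge dg$ by zero to the strata in $F\times\{y_0\}$. Locally $\beta_g=d(\varphi\,dg)$ with $\varphi\,dg\in\cV$, so $\beta_g$ defines a class in $H^1(W,\cZ)$. Suppose that $\beta_g=d\sigma$ with $\sigma\in\cV(W)$, and let $\ell$ be a loop around the hole in the interior of $F$. By Stokes' theorem, $\int_{\ell\times\{y\}}\sigma=\pm2\pi g+\text{const}$. The integral converges as $y\to y_0$, so $g$ has a limit there.

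The functions $g=|y-y_0|^{-s}$, $s>0$, therefore give linearly independent classes. The corresponding spaces are compact, equivariantly homeomorphic, and locally isomorphic, and they have isomorphic regular parts. No two of them are isomorphic. By \eqref{e:diagram}, none of them admits a Liouville atlas.
\end{ex}

\section{Compact spaces of Reeb type}\label{s:compact}

We use the local-to-global convexity principle in the following form, a special case of the main theorem of \cite{BK}. Let $Z$ be a compact connected Hausdorff space and let $f:Z\to\R^n$ be continuous. If each point has an open neighborhood that $f$ embeds as a convex set, then $f(Z)$ is convex and the fibers of $f$ are connected. As the fibers are also discrete, $f$ is an embedding.

\begin{proof}[Proof of Theorem \ref{t:delzant}]
Let $X$ be of Reeb type. We claim that near each $w$ the map $\psi$ is an open embedding into a convex polyhedral cone, and that the stabilizer of the orbit $w$ is connected. If $w$ is singular, we also claim that its stratum agrees locally with the face through $\psi(w)$.

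These claims hold at regular points, and we proceed by induction on $\dim K_w$. Let $w$ be singular, and choose $v\in\fk$ with $\langle\nu,v\rangle>0$ away from the vertex. For small $\delta>0$, the slice $\{b=0,\ \langle\nu,v\rangle=\delta\}$ is homeomorphic to $L=N_0/K$, so it is compact and connected. By induction, $\psi$ embeds it locally as an open subset of a convex polyhedron. Hence $\psi$ embeds it as a compact, convex, locally polyhedral set, that is, as a polytope. So near $w$ the space $W$ is embedded as the product of $\fk^o$ with a pointed polyhedral cone, and $S$ is the smallest face.

Let $K^0$ be the identity component of $K$. By induction, the stabilizers of the points of $N_0$ are connected, and so lie in $K^0$. Thus $K/K^0$ acts freely on the connected space $N_0/K^0$, with contractible quotient $L$. Hence $K=K^0$, and the claims are proved.

If $X$ is compact and connected, the convexity principle now shows that $\psi$ embeds $W$ as a polytope $\Delta$. The singular strata are open proper faces, and their union $\Sigma$ is closed. On each of them, $K_w$ is the subtorus annihilating the face. Each facet is regular or singular along its interior, and in either case it is rational. So $X$ determines a pair $(\Delta,\Sigma)$, and this pair determines the stratified unimodular local embedding.

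Conversely, any pair $(\Delta,\Sigma)$ defines a stratified unimodular local embedding in this way. The zero element of $\cC$ gives a space over it, which is compact, connected, and of Reeb type. For uniqueness we apply Theorem \ref{t:main}(3). The singular strata are convex. So is $\reg W=\Delta\setminus\Sigma$, and hence $H^2(\reg W,\R)=0$. It remains to show that $H^2(\Delta,\Lambda)=0$.

The sheaf $\Z_G^*/\cM$ has a finite filtration whose quotients are sums of sheaves $\Z_S$, extended by zero from open proper faces $S$. Let $W_S$ be the union of the open faces whose closures contain $S$. Both $W_S$ and $W_S\setminus S$ are non-empty and convex, so
\[\Ext^k(\Z_S,\Z)=H^k(W_S,W_S\setminus S;\Z)=0\]
for all $k$. Therefore $H^2(\Delta,\Lambda)=H^2(\Delta,\Z_G)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quotient}]
Let $m\in M$ lie over $x\in X$, with stabilizer $Q\le H\times G$ and symplectic slice $V$. Put $J=Q\cap H$, so that $K=Q/J$ is the stabilizer of $x$. By the Marle--Guillemin--Sternberg normal form and reduction in stages (see \cite{SL}), $X$ has the form \eqref{e:model} near $G\cdot x$. Here $C=V/\!/_0J$, with dilations induced by multiplication by $e^{t/2}$.

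Since the fibers of $\mu$ are orbits, $\nu$ vanishes only at the vertex. If $K$ is trivial, then $C$ is a point and $X$ is smooth near $x$. In general $\langle\nu,v\rangle=\lambda_C(v_C)$, so the vertex is the only fixed point of $K$. Thus the points near $x$ with stabilizer $K$ form $G\times_K(\fk^o\times\{*\})$, which lies in a single stratum of \cite{SL}. So the orbit type sets are symplectic manifolds, and the normal forms are charts.

Choose an invariant compatible Hermitian structure on $V$. On the unit sphere, the quadratic moment map of $V$ descends to a moment map $\Phi$ for $Q$ on $\mathbb P(V)$. By Kirwan's theorems \cite{Kirwan}, a moment map on a compact connected manifold has connected fibers, and its image meets a closed Weyl chamber in a convex set. The first fact, applied to the identity component of $J$, shows that the link $N_0$ of $C$ is connected. The annihilator $\mathfrak j^o$ consists of central elements, so the second fact shows that $\nu(N_0)=\Phi(\mathbb P(V))\cap\mathfrak j^o$ is convex. This set is compact and misses $0$, so some linear function is positive on it. Hence $X$ is of Reeb type, and Theorem \ref{t:delzant} applies with $\Sigma=\partial\Delta$.
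\end{proof}

In particular, such an $X$ is isomorphic to the quotient of a complex vector space that Delzant's construction assigns to $\mu(X)$, since that quotient satisfies the same hypotheses.

\appendix
\section{Cohomology with coefficients in $\Lambda$ and $\Aff$}\label{app}

\begin{lemma}\label{l:ext}
Let $\cG$ be a sheaf of abelian groups on an open subset of $W$. Suppose that $\cG\otimes\R$ is a subsheaf of a constant sheaf of finite dimensional vector spaces. Then $\Ext^k(\cG,\cO)=0$ and $\Ext^k(\cG,\cO/\Z)=\Ext^{k+1}(\cG,\Z)$ for $k\geq1$.
\end{lemma}

\begin{proof}
We have $\Ext^k(\cG,\cO)=\Ext^k_\R(\cG\otimes\R,\cO)$. Intersecting with a complete flag filters $\cG\otimes\R$ with quotients that are subsheaves of $\R$. These have the form $\R_U$ with $U$ open, and $\Ext^k_\R(\R_U,\cO)=H^k(U,\cO)=0$.
\end{proof}

A \emph{pair} $(\cA\to\cB)$ is an additive map from a sheaf of abelian groups to a sheaf of real vector spaces. Pairs are sheaves of modules over a ring of triangular matrices, so they form an abelian category with enough injectives. Let $\bZ=(\Z\to\R)$ be the constant pair, and let $\bM$ be as in Section \ref{s:classes}. The homomorphisms $\bM_w\to\bZ$ are the linear functions on $\cH_w$ that are integral on $\cM_w$. These form the group $\Aff_w$, and we define
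\[H^k(W,\Aff)=\Ext^k(\bM,\bZ).\]

The exact functors $\cA\mapsto(\cA\to\cA\otimes\R)$ and $\cB\mapsto(0\to\cB)$ are left adjoint to the two exact forgetful functors. So for any pair $\bT=(\cA\to\cB)$, the sequence
\[0\to(\cM\to\cM\otimes\R)\to\bM\to(0\to\R)\to0\]
gives a long exact sequence
\begin{equation}\label{e:les}
\cdots\to H^k(W,\cB)\to\Ext^k(\bM,\bT)\to\Ext^k(\cM,\cA)\to H^{k+1}(W,\cB)\to\cdots.
\end{equation}
For $\bT=(\cO=\cO)$, Lemma \ref{l:ext} shows that the middle term vanishes when $k\geq1$. The quotient of this pair by $\bZ$ is $\bT_{d\cO}$. Hence
\begin{equation}\label{e:shift}
\Ext^1(\bM,\bT_{d\cO})\cong H^2(W,\Aff).
\end{equation}

These groups can be computed from a triangulation.

\begin{prop}
Suppose that $W$ has a locally finite triangulation in which each open simplex lies in a stratum. Order the vertices of each simplex $(w_0,\dots,w_k)$ of the barycentric subdivision by increasing dimension of the simplices they subdivide. Then $H^*(W,\Aff)$ is the cohomology of the complex of cochains $a(w_0,\dots,w_k)\in\Aff_{w_0}$. The coboundary is the usual one, using the restriction maps $\Aff_{w_1}\to\Aff_{w_0}$. The same holds for $\Lambda$.
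\end{prop}

\begin{proof}
For $\tau=(w_0,\dots,w_k)$, let $\bM_\tau$ be the constant pair $\bM_{w_0}$ on the open star $U_\tau$, extended by zero. Since $\bM_{w_0}\subset\bM_{w_1}$, the simplicial boundary makes $\bigoplus_\tau\bM_\tau$ a complex. At a point $w$ of the open simplex $(w_0,\dots,w_m)$, appending the vertex $w_m$ contracts the stalk of this complex onto $\bM_{w_m}=\bM_w$. So the complex resolves $\bM$.

Each $\bM_{w_0}$ is a finite sum of copies of $(\Z\to\R)$ and $(0\to\R)$. Therefore $\Ext^i(\bM_\tau,\bZ)=H^i(U_\tau,\Aff_{w_0})$, which vanishes for $i>0$ because $U_\tau$ is contractible. Applying $\mathrm{Hom}(-,\bZ)$ to the resolution gives the result. For $\Lambda$, use $\cM$ in place of $\bM$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Battaglia} F.~Battaglia, \emph{Convex polytopes and quasilattices from the symplectic viewpoint}, Comm. Math. Phys. 269 (2007), 283--310.
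\bibitem{BK} C.~Bjorndahl and Y.~Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. 62 (2010), 975--993.
\bibitem{BGL} D.~Burns, V.~Guillemin, and E.~Lerman, \emph{Toric symplectic singular spaces I: isolated singularities}, J. Symplectic Geom. 3 (2005), 531--543.
\bibitem{DD} P.~Dazord and T.~Delzant, \emph{Le probl\`eme g\'en\'eral des variables actions-angles}, J. Differential Geom. 26 (1987), 223--251.
\bibitem{Delzant} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.
\bibitem{Duistermaat} J.~J.~Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980), 687--706.
\bibitem{KK} Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.
\bibitem{KL} Y.~Karshon and E.~Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA 11 (2015), 055.
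\bibitem{Kirwan} F.~Kirwan, \emph{Convexity properties of the moment mapping III}, Invent. Math. 77 (1984), 547--552; and \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{LT} E.~Lerman and S.~Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997), 4201--4230.
\bibitem{Mol} M.~Mol, \emph{On the classification of multiplicity-free Hamiltonian actions by regular proper symplectic groupoids}, arXiv:2401.00570.
\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991), 375--422.
\bibitem{Wolbert} S.~Wolbert, \emph{Symplectic toric stratified spaces with isolated singularities}, arXiv:1510.05740.
\bibitem{Zung} N.~T.~Zung, \emph{Symplectic topology of integrable Hamiltonian systems II: topological classification}, Compositio Math. 138 (2003), 125--156.
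\end{thebibliography}

\end{document}
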